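\documentclass[onecolumn,aps,prd]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\AW}{\mathrm{AW}}
\newcommand{\sh}{\mathrm{sh}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{Higher gauge group of the $nBF$ theory for a generic Lie $n$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
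Radenkovi\'c and Vojinovi\'c found five types of gauge transformations of the $3BF$ action, showed that they form an ordinary group, and asked whether they form a $3$-group. We answer this question, together with its analogue for the $nBF$ action of every semistrict Lie $n$-group in every spacetime dimension $m\geq3$. The solutions split into sectors, labeled by the orbit of the scalar Lagrange multiplier $D$. For each sector we construct a finite-dimensional semistrict Lie $\max(n,m-2)$-group whose flat connections describe the solutions and their gauge symmetry. For the four-dimensional $3BF$ theory this is a Lie $2$-crossed module $L\to H\times\fg^*\to\mathrm{Stab}(D)$, which we give in closed form. Its three standard types of gauge transformations are exactly the $G$-, $H$-, $L$-, $M$- and $N$-gauge transformations that preserve $D$. A single $3$-group describes the whole $3BF$ theory if and only if the map $\delta:\fl\to\fh$ is injective.
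\end{abstract}

\maketitle

\section{Introduction}

The spinfoam approach to quantum gravity starts from a topological action and recovers the physical dynamics by imposing constraints. Higher gauge theory extends this program to matter. Replacing the gauge group by a $3$-group turns the $BF$ action into the $3BF$ action, whose constrained versions describe the Standard Model coupled to Einstein--Cartan gravity \cite{RV19,SV26}. To quantize such a model one needs the symmetry of its topological part, including the relations among the gauge transformations.

For a Lie $2$-crossed module $(L\stackrel{\delta}{\to}H\stackrel{\partial}{\to}G,\rhd,\{\_,\_\})$, Radenkovi\'c and Vojinovi\'c \cite{RV} found five types of gauge transformations, forming the group
\begin{equation}\label{old}
\cG_{3BF}=\tilde G\ltimes(\tilde H_L\ltimes(\tilde N\times\tilde M))\,.
\end{equation}
Later work adjoined the on-shell trivial transformations \cite{HT} and studied the breaking of (\ref{old}) by the constraints \cite{SV24}. In these papers the symmetry is an ordinary group. Two problems were left open in \cite{RV}: whether the five types form a $3$-group, and what the symmetry of the $4BF$ action is.

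Lower on the categorical ladder the answer is known. The symmetries of the four-dimensional $BF$ action form a $2$-group \cite{BH}, and Chen and Girelli described those of the $2BF$ action by a double of the crossed module \cite{CG}. The next step meets two obstacles. First, the scalar multiplier $D$ has no place in a $3$-connection, yet it enters the transformations of the other multipliers. Second, although any theory of this kind is governed by a differential graded Lie algebra (dgla) \cite{AKSZ,JRSW}, a three-term dgla need not come from a $2$-crossed module \cite{KS,GST}.

In this paper we overcome both obstacles for every semistrict Lie $n$-group and every dimension $m\geq3$. For each on-shell value of $D$ we construct a finite-dimensional semistrict higher group $K^D$ (Theorem \ref{th:group}). We prove that, sector by sector, the $nBF$ theory is the theory of flat $K^D$-connections (Theorem \ref{th:sector}), and that for $m\geq n+1$ no further gauge or gauge-for-gauge symmetry exists (Theorem \ref{th:complete}). We then determine exactly when one higher group suffices for the whole theory (Theorem \ref{th:single}), and compute the $3$-group of the $3BF$ action explicitly (Theorem \ref{th:3BF}). No connectedness, semisimplicity or invariant metric is assumed.

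Several ingredients are taken from earlier work. The dgla of Section \ref{sec:theory} is the standard shifted cotangent construction \cite{AKSZ,JRSW}. Theorem \ref{th:complete} is a Poincar\'e lemma of a familiar kind \cite{BG}. The simplicial vector space $Z_\bullet$ of Section \ref{sec:group} is the dual introduced by Ronchi and Zhu \cite{RZ}, and Lemma \ref{lem}(iv) is a form of their Eilenberg--Zilber theorem for internal homs. Shifted cotangent objects have been constructed for derived stacks \cite{Calaque} and for Lie $2$-groupoids \cite{Ronchi}. To our knowledge, the groups $K^D$ and Theorems \ref{th:group}, \ref{th:sector}, \ref{th:single} and \ref{th:3BF} are new.

The paper is organized as follows. Section \ref{sec:theory} introduces the $nBF$ action and its ordinary gauge group. Section \ref{sec:group} constructs $K^D$. Section \ref{sec:symm} identifies it with the symmetry of the action, and Section \ref{sec:concl} discusses the results. The Appendices contain the simplicial calculations.

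We use the following conventions. Spacetime $\cM$ is a closed, connected, oriented manifold of dimension $m\geq3$, with differential forms $\Omega$. We set
\[
e=m-3\,,\qquad \bar n=\max(n,m-2)\,.
\]
Lie groups are finite-dimensional. A dgla is graded by lower indices, and its differential $b$ has degree $-1$. Faces and degeneracies are $d_i$ and $s_i$, while $\rd$ is the exterior derivative. Lagrange multipliers take values in dual spaces; the metrics of \cite{RV} convert them to algebra-valued forms.

\section{The $nBF$ theory}\label{sec:theory}

\subsection{Lie $n$-groups and $n$-connections}

A \emph{semistrict Lie $n$-group} is a simplicial Lie group $K_\bullet$ whose Moore complex $\sN_pK=\bigcap_{i<p}\ker d_i$, with boundary $d_p$, is trivial for $p\geq n$. We write $G=K_0$. By Conduch\'e's theorem \cite{Con}, the case $n=3$ is equivalent to a Lie $2$-crossed module. There $H=\sN_1K$, $L=\sN_2K$, $\partial=d_1$ and $\delta=d_2$, the group $G$ acts by conjugation through the degeneracies, and
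\begin{equation}\label{peiffer}
\{h,k\}=s_1(hkh^{-1})\,s_0(h)\,s_1(k)^{-1}s_0(h)^{-1}\,.
\end{equation}
The sequence $L\to H\to G$ is a complex and need not be exact.

Let $\fk_\bullet$ be the Lie algebra of $K_\bullet$. Its Moore complex $\fa=\sN\fk$ is a dgla, with differential $b=\sum_i(-1)^id_i$ and the bracket induced by the shuffle product \cite{Quillen}; see Appendix \ref{app:lemma}. For $n=3$ one has $\fa_0=\fg$, $\fa_1=\fh$, $\fa_2=\fl$, and
\begin{equation}\label{a3}
b|_\fh=-\partial\,,\qquad b|_\fl=\delta\,,\qquad [x,\_\,]=x\rhd\_\,,\qquad [v,v']=\{v,v'\}+\{v',v\}\,,
\end{equation}
for $x\in\fg$ and $v,v'\in\fh$. In (\ref{a3}) the last bracket takes values in $\fl$.

For any dgla $\fc$, give $\Omega^q\otimes\fc_p$ the total degree $q-p$. For $\omega\in\Omega^q$, $\omega'\in\Omega^{q'}$ and $a\in\fc_p$, put
\[
b(\omega a)=(-1)^q\omega\,ba\,,\qquad [\omega a,\omega'a']=(-1)^{pq'}\omega\wedge\omega'\,[a,a']\,.
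\]
An element $A$ of total degree $1$ has a curvature and a covariant differential,
\[
F_A=\rd A+bA+\tfrac12[A,A]\,,\qquad \rd_A=\rd+b+[A,\_\,]\,,
\]
which satisfy $\rd_A^2=[F_A,\_\,]$ and $\rd_AF_A=0$.

A \emph{$K$-connection} is such an element for $\fc=\fa$. Its gauge transformations are generated by functions $g:\cM\to G$ and by parameters $\Lambda\in\bigoplus_{p\geq1}\Omega^p\otimes\fa_p$:
\begin{equation}\label{finite}
g\cdot A=g\rhd A-\rd g\,g^{-1}\,,\qquad \exp(\Lambda)\cdot A=A-\sum_{k\geq0}\frac{\ad_\Lambda^k}{(k+1)!}\,\rd_A\Lambda\,.
\end{equation}
The sum is finite. Both formulas express the conjugation of $\rd+b+A$, so they define a group action \cite{GM}. A $K$-connection on a principal $G$-bundle is a family of local ones, glued by the first formula. For $n=3$ and $A=\alpha+\beta+\gamma$, the three components of $F_A$ are the fake curvatures of \cite{RV},
\[
\mathcal F=\rd\alpha+\alpha\wedge\alpha-\partial\beta\,,\qquad \mathcal G=\nabla\beta-\delta\gamma\,,\qquad \mathcal H=\nabla\gamma+\{\beta\wedge\beta\}\,.
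\]

\subsection{The action and its gauge group}

Put $\fa^\vee_p=(\fa_{e-p})^*$ and form the dgla $\fd=\fa\ltimes\fa^\vee$. For $f\in\fa^\vee_p$, $f'\in\fa^\vee$ and $a\in\fa$, its operations are
\begin{equation}\label{double}
bf=-(-1)^pf\circ b\,,\qquad [f,a]=f\circ\ad_a\,,\qquad [f,f']=0\,.
\end{equation}
Let $\fL=\Omega\otimes\fd$. A field configuration is an element $\Phi=A+P$ of $\fL^1$. Here $A$ is a $K$-connection on the trivial bundle, and $P$ collects the multipliers, which are $(m-2-j)$-forms valued in $\fa_j^*$. The $nBF$ action is
\begin{equation}\label{action}
S=\int_\cM\langle P,F_A\rangle\,,\qquad \langle\omega f,\omega'a\rangle=(-1)^{pq'}\omega\wedge\omega'\,f(a)\,.
\end{equation}
Its equations of motion are $F_A=0$ and $\rd_AP=0$, that is, $F_\Phi=0$.

Write a parameter $\Lambda\in\fL^0$ as $\epsilon+\lambda$, with values in $\fa$ and $\fa^\vee$ respectively. The form variation $\delta_0\Phi=-\rd_\Phi\Lambda$ gives $\delta_0F_A=[\epsilon,F_A]$ and $\delta_0P=[\epsilon,P]-\rd_A\lambda$. Invariance of the pairing and the Bianchi identity then give $\delta_0S=-\int\rd\langle\lambda,F_A\rangle=0$. These variations integrate to the group
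\begin{equation}\label{GnBF}
\cG_{nBF}=C^\infty(\cM,\hat G)\ltimes\exp\fu\,,\qquad \hat G=G\ltimes\fa_e^*\,,\qquad \fu=\bigoplus_{p\geq1}\Omega^p\otimes\fd_p\,.
\end{equation}
The factor $\exp\fu$ acts as in (\ref{finite}), and $u=(g,\nu)$ acts by $u\cdot\Phi=\Ad_u\Phi-\rd u\,u^{-1}+\nu\circ b$. The scalar part $\Phi^{(0)}$ of $\Phi$ takes values in $\fd_{-1}=\fa_{e+1}^*$. It is fixed by $\exp\fu$, and $\hat G$ acts on its values affinely:
\begin{equation}\label{affine}
(g,\nu)*D=g\rhd D+\nu\circ b\,.
\end{equation}

For $n=3$ and $m=4$ one has $P=B+C+D$, and (\ref{action}) is the $3BF$ action. With $\Lambda=\epsilon_\fg+\epsilon_\fh-\epsilon_\fl+\epsilon_\fm+\epsilon_\fn$ and $x\in\fg$, the variations read
\begin{equation}\label{five}
\begin{aligned}
\delta_0\alpha&=-\nabla\epsilon_\fg-\partial\epsilon_\fh\,,\\
\delta_0\beta&=\epsilon_\fg\rhd\beta-\nabla\epsilon_\fh+\delta\epsilon_\fl\,,\\
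\delta_0\gamma&=\epsilon_\fg\rhd\gamma+\{\beta\wedge\epsilon_\fh\}+\{\epsilon_\fh\wedge\beta\}+\nabla\epsilon_\fl\,,\\
\delta_0D&=\epsilon_\fg\rhd D+\epsilon_\fn\circ\delta\,,\\
\delta_0C&=\epsilon_\fg\rhd C-\nabla\epsilon_\fn-\epsilon_\fm\circ\partial+D\{\epsilon_\fh,\_\,\}+D\{\_\,,\epsilon_\fh\}\,,\\
\delta_0B(x)&=(\epsilon_\fg\rhd B-\nabla\epsilon_\fm)(x)+C(x\rhd\epsilon_\fh)-D(x\rhd\epsilon_\fl)-\epsilon_\fn(x\rhd\beta)\,.
\end{aligned}
\end{equation}
These are the five types of \cite{RV}, with the same signs.

Finally, call $D\in\fa_{e+1}^*$ \emph{closed} if $D\circ b=0$. In that case $b_D=b+[D,\_\,]$ squares to zero. We denote by $\fd^D$ the dgla with differential $b_D$ and components
\[
\fd^D_0=\ker(b_D|_{\fd_0})\,,\qquad \fd^D_p=\fd_p\quad(p\geq1)\,,\qquad \fd^D_p=0\quad(p<0)\,.
\]
Our next task is to realize $\fd^D$ by a semistrict Lie group.

\section{Construction of the higher gauge group}\label{sec:group}

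\subsection{Cochains}

Let $\bR\Delta^k$ be the simplicial vector space spanned by the standard $k$-simplex, and let $\iota_k$ be its top simplex. Define
\[
C^j_k=\big(\sN_j(\bR\Delta^k\otimes\fk)\big)^*\,,\qquad b^*c=c\circ b\,.
\]
Concretely, $c\in C^j_k$ is a family of functionals $c_\sigma\in\fk_j^*$, indexed by the monotone maps $\sigma:[j]\to[k]$, which obeys $c_{s_i\tau}\circ s_i=0$. The coboundary, the simplicial structure in $k$, and an action of $g\in K_k$ are given by
\begin{equation}\label{cochain}
(b^*c)_\sigma=\sum_i(-1)^ic_{d_i\sigma}\circ d_i\,,\qquad (\theta^*c)_\sigma=c_{\theta\sigma}\,,\qquad (g\cdot c)_\sigma=c_\sigma\circ\Ad(\sigma^*g)^{-1}\,.
\end{equation}
The map $\sigma\otimes y\mapsto\sigma\otimes\Ad(\sigma^*g)y$ is a simplicial automorphism of $\bR\Delta^k\otimes\fk$. Hence the action is well defined and commutes with $b^*$. It also satisfies $\theta^*(g\cdot c)=\theta^*g\cdot\theta^*c$.

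Note that $C^j_0=\fa_j^*$. Let $Z_\bullet$ be the kernel of $b^*:C^e_\bullet\to C^{e+1}_\bullet$. Using the shuffle product $\times$, define
\[
\phi:\sN_pC^j\to\fa_{j-p}^*\,,\qquad \phi(c)(a)=c(\iota_p\times a)\,.
\]
For $p=0$ this is the identity map. The following lemma is proved in Appendix \ref{app:lemma}.

\begin{Lemma}\label{lem}
(i) For $p\geq1$ the complex $(\sN_pC^\bullet,b^*)$ is exact.

(ii) $\sN_pZ=0$ for $p>e$.

(iii) Let $c\in\sN_pC^j$ and $x\in\fa_q$, and let $x\cdot c\in\sN_{p+q}C^j$ be the action induced by the shuffle product. Then
\begin{equation}\label{ids}
\phi(bc)=\phi(b^*c)-(-1)^p\phi(c)\circ b\,,\qquad \phi(x\cdot c)=-(-1)^{pq}\phi(c)\circ\ad_x\,.
\end{equation}

(iv) For $p\geq1$, $\phi$ maps $\sN_pZ$ onto $\fa^\vee_p$. The kernel of $\phi$ on $\sN Z$ is an acyclic subcomplex, and it is zero if $e\leq1$.
\end{Lemma}

\subsection{The group $K^D$}

A closed $D\in\fa_{e+1}^*$ defines a constant cochain $D_\sigma=D$ in every $C^{e+1}_k$, with $b^*D=0$. The group $K_k\ltimes C^e_k$ has the product $(g,c)(g',c')=(gg',c+g\cdot c')$. It acts affinely on $C^{e+1}_k$ by $(g,c)*E=g\cdot E+b^*c$. We take the stabilizer of $D$:
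\begin{equation}\label{KD}
K^D_k=\{(g,c)\in K_k\ltimes C^e_k\;:\;g\cdot D+b^*c=D\}\,.
\end{equation}

\begin{Theorem}[Higher gauge group]\label{th:group}
For every closed $D$, the groups (\ref{KD}) form a semistrict Lie $\bar n$-group. The group $K^D_0$ is the stabilizer of $D$ under (\ref{affine}), and for $p\geq1$ there is an exact sequence
\begin{equation}\label{exact}
0\to\sN_pZ\to\sN_pK^D\to\sN_pK\to1\,.
\end{equation}
The map $\phi(x,c)=(x,\phi(c))$ is a surjective, $K_0^D$-equivariant morphism of dglas $\sN\fk^D\to\fd^D$. It is the identity in degree zero, and its kernel is abelian and acyclic. If $m\leq4$, it is an isomorphism.
\end{Theorem}

\begin{proof}
A stabilizer is a closed subgroup. All the structure in (\ref{cochain}) is simplicial and $\theta^*D=D$, so $K^D_\bullet$ is a simplicial Lie group. For $k=0$, the affine action is (\ref{affine}).

Let $g\in\sN_pK$ with $p\geq1$. The cochain $D-g\cdot D$ is $b^*$-closed, and it is annihilated by $d_i$ for $i<p$. By Lemma \ref{lem}(i) it equals $b^*c$ for some $c\in\sN_pC^e$. Thus $g$ lifts to $\sN_pK^D$. The lifts of $g=1$ form $\sN_pZ$, which proves (\ref{exact}). Lemma \ref{lem}(ii) now gives $\sN_pK^D=1$ for $p\geq\max(n,e+1)=\bar n$.

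The Lie algebra $\fk^D_k$ consists of the pairs $(x,c)$ with $x\cdot D+b^*c=0$. Take such a pair in $\sN_p\fk^D$. The second identity in (\ref{ids}), applied to $D\in\sN_0C^{e+1}$, gives
\[
\phi(b^*c)=-\phi(x\cdot D)=D\circ\ad_x=[D,x]\,.
\]
The first identity then yields
\[
\phi\big(b(x,c)\big)=\big(bx,\;[D,x]+b\,\phi(c)\big)=b_D\,\phi(x,c)\,.
\]
So $\phi$ is a chain map. In degree zero the condition $x\cdot D+b^*c=0$ reads $b_D(x,c)=0$, so $\phi$ is the identity of $\fd^D_0$.

By (\ref{double}), the second identity in (\ref{ids}) says $\phi(x\cdot c)=[x,\phi(c)]$. Hence $\phi$ preserves brackets on all of $\sN(\fk\ltimes C^e)$. It is therefore equivariant under $\fa_e^*$, and it is equivariant under $G$ by naturality.

For $p\geq1$, both $\sN_p\fk^D$ and $\fd^D_p$ map onto $\fa_p$, with kernels $\sN_pZ$ and $\fa_p^\vee$. By Lemma \ref{lem}(iv), $\phi$ is surjective. Its kernel is the kernel of $\phi$ on $\sN Z$, which is abelian and acyclic, and which vanishes for $e\leq1$.
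\end{proof}

Conjugation by $u\in\hat G$ maps $K^D$ isomorphically onto $K^{u*D}$. Up to isomorphism, $K^D$ thus depends only on the orbit of $D$.

\section{Symmetries of the $nBF$ action}\label{sec:symm}

\subsection{Sectors of the theory}

On a solution one has $\rd_\Phi^2=0$, which gives the complex
\begin{equation}\label{tower}
0\to\fL^{1-\bar n}\xrightarrow{\rd_\Phi}\cdots\xrightarrow{\rd_\Phi}\fL^{-1}\xrightarrow{\rd_\Phi}\fL^0\xrightarrow{\rd_\Phi}\fL^1\,.
\end{equation}
Its terms of negative degree are the gauge-for-gauge parameters. A flat connection of any higher group has an analogous complex.

\begin{Theorem}[Sectors]\label{th:sector}
(i) On every solution, the values of $\Phi^{(0)}$ are closed and lie in one $\hat G$-orbit, called its sector. The sectors are labeled by $H_{m-2}(\fa)^*/G$.

(ii) The gauge classes of solutions in the sector of $D$ are in bijection with the gauge classes of flat $K^D$-connections on those principal $K_0^D$-bundles whose extension to $\hat G$ is trivial.

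(iii) Locally one can choose the gauge $\Phi^{(0)}=D$. For $m\leq4$ the remaining fields, the remaining gauge transformations, and the gauge-for-gauge parameters are then exactly those of the $K^D$-connection. For $m\geq5$ the same holds after dividing out $\ker\phi$, which does not change the cohomology of the gauge-for-gauge complex.
\end{Theorem}

\begin{proof}
Let $\hat\alpha$ be the one-form part of $\Phi$. The zero-form part of $F_\Phi=0$ says that $\Phi^{(0)}$ is closed. An element $y\in\fd_0$ acts on $D$ through (\ref{affine}) by $y*D=-b_Dy$, so the one-form part of $F_\Phi=0$ is
\begin{equation}\label{covconst}
\rd\Phi^{(0)}+\hat\alpha*\Phi^{(0)}=0\,.
\end{equation}
On a ball, radial parallel transport with $\hat\alpha$ therefore gives a smooth $\hat G$-valued function that carries the central value of $\Phi^{(0)}$ to its value at each point. Since $\cM$ is connected, all values lie in one orbit. Closed functionals modulo those of the form $\nu\circ b$ make up $H_{e+1}(\fa)^*$. Every closed $D$ occurs, as the constant solution $\Phi=D$. This proves (i).

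Cover $\cM$ by balls $U_i$, and choose $u_i:U_i\to\hat G$ with $\Phi^{(0)}=u_i*D$. Write $u_i^{-1}\cdot\Phi=D+\hat A_i$. In this gauge (\ref{covconst}) says that the one-form part of $\hat A_i$ is annihilated by $b_D$. Hence $\hat A_i$ takes values in $\fd^D$, and the field equation becomes
\[
\rd\hat A_i+b_D\hat A_i+\tfrac12[\hat A_i,\hat A_i]=0\,.
\]
The functions $u_i^{-1}u_j$ take values in $K_0^D$. They define a principal bundle $Q$ whose extension to $\hat G$ is trivial, and the $\hat A_i$ form a flat $\fd^D$-valued connection on it. Conversely, for such a bundle the transition functions can be written as $u_i^{-1}u_j$, and then $\Phi=u_i\cdot(D+\hat A_i)$ is a global solution.

The local transformations that preserve $\Phi^{(0)}=D$ form the group $C^\infty(U_i,K_0^D)\ltimes\exp\fu|_{U_i}$. They act by conjugating $\rd+b+D+\hat A_i=\rd+b_D+\hat A_i$, which is the action (\ref{finite}) for $\fd^D$. A transformation $T\in\cG_{nBF}$ from $\Phi$ to $\Phi'$ corresponds bijectively to the compatible family $u_i'^{-1}Tu_i$ of such local transformations. Taking $T=1$ shows that the gauge class of $\hat A$ does not depend on the choices. Finally, $\fL$ and $\Omega\otimes\fd^D$ coincide in negative total degrees and have the same differential there. Since $\fd^D\cong\sN\fk^D$ for $m\leq4$, this proves (ii) and (iii) in that case.

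For $m\geq5$, choose any lift $\tilde A$ of $\hat A$ along $\phi$. Let $\mathcal I$ be the space of forms valued in the bundle associated with $Q$ and $\ker\phi$. Then $F_{\tilde A}\in\mathcal I$. Since $\ker\phi$ is abelian, $(\mathcal I,\rd_{\tilde A})$ is a complex. It is acyclic, because the finite filtration by form degree has the exact differential $b$ on its graded pieces.

By the Bianchi identity, $F_{\tilde A}=\rd_{\tilde A}\chi$ for some $\chi\in\mathcal I$, and then $\tilde A-\chi$ is a flat lift. Two flat lifts differ by a cocycle in $\mathcal I$, hence by some $\rd_{\tilde A}\Lambda$ with $\Lambda\in\mathcal I$. This is a finite gauge transformation, again because $\ker\phi$ is abelian. Gauge transformations of $\hat A$ lift because $\phi$ is surjective. So $\phi$ is bijective on gauge classes, and it preserves cohomology because $\mathcal I$ is acyclic.
\end{proof}

\subsection{Completeness}

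We now check that (\ref{tower}) misses nothing. The condition $m\geq n+1$ below says that the top curvature form fits in the spacetime.

\begin{Theorem}[Completeness]\label{th:complete}
Let $m\geq n+1$, let $\Phi$ be a solution, and let $k\leq1$. If a linear differential operator $R:C^\infty(\cM)\to\fL^k$ satisfies $\rd_\Phi R=0$, then $R=\rd_\Phi R'$ for a linear differential operator $R':C^\infty(\cM)\to\fL^{k-1}$.
\end{Theorem}

\begin{proof}
Since $\fd_p=0$ for $p\geq\bar n$, the forms in $\fL^k$ have degree $q\leq\bar n<m$. Let $R$ have order $s$ and principal symbol $\varrho(\xi)$, a homogeneous polynomial of degree $s$ in the covector $\xi$. The symbol of $\rd_\Phi$ is $\xi\wedge$, so $\xi\wedge\varrho=0$.

Let $\kappa=\sum_\mu(\partial/\partial\xi_\mu)\,i_{\partial_\mu}$. On $q$-forms of polynomial degree $s$, the anticommutator of $\kappa$ with $\xi\wedge$ is the number $s+m-q>0$. Thus, in each form degree,
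\[
\varrho=\xi\wedge\varrho'\,,\qquad \varrho'=\frac{\kappa\varrho}{s+m-q}\,.
\]
If $s=0$, this gives $R=0$. Otherwise choose an operator $R_1$ of order $s-1$ with symbol $\varrho'$. Then $R-\rd_\Phi R_1$ has order less than $s$ and is annihilated by $\rd_\Phi$. Induction on $s$ finishes the proof.
\end{proof}

A local symmetry that depends on an arbitrary function maps solutions to solutions. On each solution it is therefore an operator $R$ as above with $k=1$, so it coincides there with one of the variations $-\rd_\Phi\Lambda$. The cases $k\leq0$ show that (\ref{tower}) contains all local relations among these variations, all relations among the relations, and so on.

\subsection{Dependence on the sector}

For a solution $\Phi$ and a small ball $U$, let $h_p(\Phi)=\dim H^{-p}(\fL|_U,\rd_\Phi)$. Here $h_{-1}$ counts the local perturbations of $\Phi$ that are not pure gauge. The number $h_0$ counts the parameters that fix $\Phi$, modulo gauge-for-gauge transformations, and the higher $h_p$ do the same at the higher stages. These numbers are defined in the same way for a flat connection of any higher group.

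We say that one higher group \emph{describes} the theory if every solution has the same numbers $h_p$, $p\geq-1$, as some flat connection of that group. This requirement is deliberately weak, so that its failure excludes the stronger forms of equivalence as well. Put $a_p=\dim H_p(\fa)$, and let $r_p(D)$ be the rank of the bilinear form $D([x,y])$ on $H_p(\fa)\times H_{m-2-p}(\fa)$.

\begin{Theorem}[Dependence on the sector]\label{th:single}
(i) In the sector of $D$,
\begin{equation}\label{betti}
h_p=a_p+a_{m-3-p}-r_p(D)-r_{p+1}(D)\,.
\end{equation}

(ii) A single semistrict Lie group, of any order, describes the theory if and only if $H_{m-2}(\fa)=0$. In that case there is only one sector, and Theorem \ref{th:sector} applies with $D=0$.

(iii) The numbers $h_p$ with $p\geq1$ are the same in all sectors if and only if all brackets $H_p(\fa)\times H_{m-2-p}(\fa)\to H_{m-2}(\fa)$ vanish.
\end{Theorem}

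\begin{proof}
Let $\fc$ be a finite-dimensional dgla, and let $A$ be a flat element on $U$ with no zero-form part. Filter $\Omega(U)\otimes\fc$ by form degree. The first page of the spectral sequence is $\Omega(U)\otimes H(\fc)$. Its differential is the covariant derivative defined by the one-form part of $A$. This connection is flat, because its curvature takes values in $b\fc_1$, which acts trivially on $H(\fc)$. On a ball the second page is therefore $H(\fc)$, concentrated in form degree zero. Hence
\begin{equation}\label{local}
H^{-p}(\Omega(U)\otimes\fc,\rd_A)\cong H_p(\fc)\,.
\end{equation}

In the gauge $\Phi^{(0)}=D$, apply (\ref{local}) to $\fc=(\fd,b_D)$. The exact sequence $0\to\fa^\vee\to\fd\to\fa\to0$ has the connecting map
\[
H_p(\fa)\to H_{p-1}(\fa^\vee)=H_{m-2-p}(\fa)^*\,,\qquad x\mapsto D\circ\ad_x\,,
\]
of rank $r_p(D)$. The long exact sequence gives (\ref{betti}).

The dgla of a higher group has no negative degrees. By (\ref{local}), all its flat connections have $h_{-1}=0$. On the other hand, (\ref{betti}) gives $h_{-1}=a_{m-2}$ at $\Phi=0$. So $H_{m-2}(\fa)=0$ is necessary in (ii). If it holds, then the only sector is that of $D=0$, and $h_{-1}=0$. By Theorem \ref{th:group} and (\ref{local}), $K^{D=0}$ reproduces the remaining $h_p$.

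If all the brackets in (iii) vanish, then every $r_p(D)$ is zero. Otherwise $r_p(D)>0$ for some $p$ and $D$. Since $r_p=r_{m-2-p}$ and $m\geq3$, we may take $p\geq1$. Then $h_p$ is smaller at $\Phi=D$ than at $\Phi=0$.
\end{proof}

Part (iii) rules out a natural way around part (ii). One might hope to keep a single higher group and treat $D$ as a matter field on which it acts. Adding matter fields does not change the gauge-for-gauge complex, so by (\ref{local}) the $h_p$ with $p\geq1$ would be the same on all solutions. This is impossible as soon as one of the brackets in (iii) is nonzero.

\subsection{Structure of the $3$-group of the $3BF$ action}

Let now $n=3$ and $m=4$, so that every $D\in\fl^*$ is closed. For $h\in H$ and $v\in\fh$, let $\{v,h\}$ and $\{h,v\}$ in $\fl$ be the derivatives of the Peiffer lifting in one argument at the identity. For $k$ in $H$ or $L$, and $x\in\fg$, put
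\[
\rho_k(x)=\frac{\rd}{\rd t}\Big|_{t=0}k^{-1}\big(\exp(tx)\rhd k\big)\,.
\]

\begin{Theorem}[Gauge $3$-group of the $3BF$ action]\label{th:3BF}
For every Lie $2$-crossed module and every $D\in\fl^*$, the $3$-group $K^D$ is the Lie $2$-crossed module
\[
L\stackrel{\hat\delta}{\longrightarrow}H\times\fg^*\stackrel{\hat\partial}{\longrightarrow}\{(g,\nu)\in G\ltimes\fh^*:\ g\rhd D+\nu\circ\delta=D\}\,,
\]
with the following operations:
\begin{equation}\label{xmod}
\begin{aligned}
(h,\mu)(h',\mu')&=\big(hh',\ \mu+\partial h\rhd\mu'+D\{\rho_h(\_),h'^{-1}\}\big)\,,\\
\hat\partial(h,\mu)&=\big(\partial h,\ \mu\circ\partial+D\{\_\,,h^{-1}\}+D\{h^{-1},\_\,\}\big)\,,\\
\hat\delta\,l&=\big(\delta l,\ -D\circ\rho_l\big)\,,\\
(g,\nu)\rhd(h,\mu)&=\big(g\rhd h,\ g\rhd\mu-\nu\circ\rho_{g\rhd h}\big)\,,\\
(g,\nu)\rhd l&=g\rhd l\,,\\
\{(h,\mu),(h',\mu')\}&=\{h,h'\}\,.
\end{aligned}
\end{equation}
In the gauge where the scalar multiplier equals $D$, the fields $\hat\alpha=(\alpha,C)$, $\hat\beta=(\beta,B)$ and $\gamma$ form its flat $3$-connection. Its three types of gauge transformations have the parameters $(\epsilon_\fg,\epsilon_\fn)$, $(\epsilon_\fh,\epsilon_\fm)$ and $\epsilon_\fl$.
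\end{Theorem}

\begin{proof}
By Theorem \ref{th:group}, $K^D$ is a semistrict Lie $3$-group. Its Moore complex is therefore a Lie $2$-crossed module, so all the axioms hold. Appendix \ref{app:xmod} computes its operations to be (\ref{xmod}). The last two statements are Theorem \ref{th:sector}(iii).
\end{proof}

The identification can also be seen directly. Differentiating (\ref{xmod}) gives, for $v\in\fh$ and $w\in\fl$,
\[
\hat\partial(v,\mu)=\big(\partial v,\ \mu\circ\partial-D\{\_\,,v\}-D\{v,\_\,\}\big)\,,\qquad \hat\delta w=\big(\delta w,\ -D(\_\rhd w)\big)\,,
\]
\[
(x,\nu)\rhd(v,\mu)=\big(x\rhd v,\ x\rhd\mu-\nu(\_\rhd v)\big)\,.
\]
Insert the hatted fields, parameters and maps into the first two lines of (\ref{five}). Their new components are precisely the last two lines of (\ref{five}), that is, $\delta_0C$ and $\delta_0B$. This holds even off shell, with $D$ evaluated pointwise.

For the $3BF$ action $H_2(\fa)=\ker(\delta:\fl\to\fh)$. By Theorem \ref{th:single}(ii), a single $3$-group suffices if and only if this kernel is zero. The condition in Theorem \ref{th:single}(iii) says that $\fg$ acts trivially on $\ker\delta$, and that the symmetric part of the Peiffer lifting vanishes on $\ker\partial$.

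As an example, take the $2$-crossed module of scalar electrodynamics \cite{RV20}. It has $G=SO(3,1)\times U(1)$, $H=\bR^4$ and $L=\bR^2$, with trivial $\partial$, $\delta$ and Peiffer lifting, and $U(1)$ rotates $L$. The sectors are the circles $|D|=\mathrm{const}$. For $D\neq0$ one has $r_0=r_2=1$ and $r_1=0$, so (\ref{betti}) gives
\[
(h_0,h_1,h_2)=(11,11,2)\quad\text{for }D=0\,,\qquad (h_0,h_1,h_2)=(10,10,1)\quad\text{for }D\neq0\,.
\]
The gauge $3$-groups of these sectors are thus inequivalent.

\section{Conclusions}\label{sec:concl}

\subsection{Summary of the results}

The question raised in \cite{RV} has the following answer. In every sector of every $3BF$ theory, the five types of gauge transformations are those of the Lie $3$-group (\ref{xmod}). The $G$- and $N$-gauge transformations merge into its zero-form symmetry, the $H$- and $M$-gauge transformations into its one-form symmetry, and the $L$-gauge transformations are its two-form symmetry. One $3$-group suffices for the whole theory exactly when $\ker\delta=0$ in $\fl$.

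The construction applies to all $n$ and all $m\geq3$. For instance, the five-dimensional $4BF$ action has the seven types of gauge transformations contained in (\ref{GnBF}). They are complete, and in each sector they are governed by a semistrict Lie $4$-group. For $m\geq n+2$ the scalar multiplier is absent, and a single $(m-2)$-group governs the theory.

\subsection{Discussion}

The existence of (\ref{xmod}) does not follow from the dgla alone. For a simple Lie algebra $\mathfrak s$, consider the dgla $\bR\stackrel{0}{\to}\mathfrak s\stackrel{\mathrm{id}}{\to}\mathfrak s$, with the Killing form as the bracket of two elements of degree one. A $2$-crossed module with this dgla would have $\delta=0$ and $\fh\cong\mathfrak s$. The axiom
\[
\{v_1,[v_2,v_3]\}=\{\delta\{v_1,v_2\},v_3\}-\{\delta\{v_1,v_3\},v_2\}\,,
\]
in which the bracket is that of $\fh$, would then force the Peiffer lifting to vanish. This contradicts (\ref{a3}). Theorem \ref{th:group} shows that no such obstruction arises for $\fd^D$ in four dimensions.

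It was observed in \cite{RV} that the group (\ref{old}) forgets $\partial$, $\delta$ and the antisymmetric part of the Peiffer lifting. The $3$-group $K^{D=0}$ retains all three, since discarding $\mu$ and $\nu$ in (\ref{xmod}) returns the original $2$-crossed module. The action itself still depends only on the dgla $\fa$.

For $L=1$, the formulas (\ref{xmod}) reduce to the crossed module $H\ltimes\fg^*\to G\ltimes\fh^*$, in agreement with the double of \cite{CG} for an abelian dual. If also $H=1$, they give the $2$-group $\fg^*\to G$ of the $BF$ theory \cite{BH}.

\subsection{Future lines of investigation}

Our results are classical and concern the unconstrained action on a trivial bundle. We treated the higher group and the ordinary gauge transformations at the finite level, and the gauge-for-gauge transformations on spacetime through the complex (\ref{tower}). Finite higher gauge transformations for a general Lie $2$-crossed module are given in \cite{GST} and can now be applied to (\ref{xmod}).

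Two further problems seem natural. One is to extend the construction to supergroups, as needed for fermions. The other is to find which part of $K^D$ survives the simplicity constraints, refining the analysis of \cite{SV24}.

\appendix

\section{Proof of Lemma \ref{lem}}\label{app:lemma}

We use the following standard facts \cite{EM}. For a simplicial vector space $V$, the Moore complex $\sN V$ is naturally isomorphic to the quotient of $V$ by its degenerate elements, and $\sN$ is an exact functor. The shuffle map
\[
\sh:\sN V\otimes\sN W\to\sN(V\otimes W)\,,\qquad \sh(v\otimes w)=v\times w\,,
\]
is a natural chain map, associative and graded commutative. In bidegree $(1,1)$ it is $v\times w=s_1v\otimes s_0w-s_0v\otimes s_1w$, which together with (\ref{peiffer}) gives (\ref{a3}). There are a natural chain map $\AW$ in the opposite direction and a natural homotopy $\eta$ such that
\begin{equation}\label{EZ}
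\AW\circ\sh=1\,,\qquad 1-\sh\circ\AW=b\eta+\eta b\,,\qquad \eta=0\ \text{in degree }0\,.
\end{equation}

For $p\geq1$, call the union of the faces $d_i\iota_p$ with $i<p$ the \emph{horn}. Let $W^p$ be the quotient of $\bR\Delta^p$ by the span of the horn. Then $\sN_pC^\bullet$ is the dual of $\sN(W^p\otimes\fk)$, and $\sN W^p$ has the basis $\iota_p$, $b\iota_p$.

\emph{Part (i).} The complex $\sN W^p$ is contractible. Hence so is $\sN W^p\otimes\fa$, and by (\ref{EZ}) so are $\sN(W^p\otimes\fk)$ and its dual.

\emph{Part (ii).} A simplex $\sigma:[e]\to[p]$ lies outside the horn only if its image contains $0,\dots,p-1$. For $p>e+1$ there is no such $\sigma$. For $p=e+1$ the only one is $d_p\iota_p$. In that case $0=(b^*c)_{\iota_p}=\pm\,c_{d_p\iota_p}\circ d_p$, and $d_p:\fk_p\to\fk_{p-1}$ is surjective. So $c=0$.

\emph{Part (iii).} Naturality of the shuffle map gives $\phi(bc)(a)=c(b\iota_p\times a)$. The first identity in (\ref{ids}) then follows from
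\[
b(\iota_p\times a)=b\iota_p\times a+(-1)^p\iota_p\times ba\,.
\]

For the second identity, define $\mathrm{ev}:C^j_j\otimes\fk_j\to\bR$ by $\mathrm{ev}(c\otimes y)=c_{\iota_j}(y)$. It vanishes on degenerate elements, since $\mathrm{ev}(s_ic\otimes s_iy)=c_{s_i\iota_{j-1}}(s_iy)=0$. By (\ref{cochain}) it satisfies
\[
\phi(c)(a)=\mathrm{ev}(c\times a)\,,\qquad \mathrm{ev}(z\cdot c\otimes y)=-\mathrm{ev}(c\otimes[z,y])\quad(z\in\fk_j)\,.
\]
Apply the last relation to each term of $x\times c\times a$. Associativity and graded commutativity of the shuffle product give
\[
\mathrm{ev}\big((x\cdot c)\times a\big)=-(-1)^{pq}\,\mathrm{ev}\big(c\times[x,a]\big)\,,
\]
which is the claim.

\emph{Part (iv).} For $p\geq1$ and $f\in\fa^*_{e-p}$, the formulas
\[
c_0(\iota_p\otimes a)=f(a)\,,\qquad c_0(b\iota_p\otimes a)=-(-1)^pf(ba)
\]
define the unique $e$-cocycle on $\sN W^p\otimes\fa$ with the given $f$. By (\ref{EZ}), $c=c_0\circ\AW$ lies in $\sN_pZ$ and has $\phi(c)=f$. This proves surjectivity. The uniqueness shows that $c\in\sN_pZ$ lies in $\ker\phi$ exactly when $c\circ\sh=0$. For such $c$, (\ref{EZ}) gives
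\begin{equation}\label{ker}
c=b^*(c\circ\eta)\,,\qquad c\circ\eta\in\sN_pC^{e-1}\,.
\end{equation}
If $e\leq1$, then $c\circ\eta=0$, so the kernel is zero.

In general, the kernel is a subcomplex by (iii). Let $c$ be a cycle in it, so that all faces of $c$ vanish. By naturality, all faces of $c\circ\eta$ vanish as well. Hence there is a cochain on $\bR\partial\Delta^{p+1}\otimes\fk$ that equals $c\circ\eta$ on the last face and zero on the others. Since $\sN$ is exact, it extends to some $c'\in\sN_{p+1}C^{e-1}$ with $d_{p+1}c'=c\circ\eta$. Put
\[
c''=(b^*c')\circ(1-\sh\circ\AW)\,.
\]
Then $c''\in\sN_{p+1}Z$ and $c''\circ\sh=0$, and (\ref{ker}) gives $d_{p+1}c''=c$. So the kernel is acyclic. \hfill$\square$

\section{Calculation of the $2$-crossed module}\label{app:xmod}

Here $e=1$ and $\fk_1=\fh\oplus s_0\fg$. We denote a simplex by the list of its vertices. The functional $D$ vanishes on degenerate elements of $\fk_2$. Differentiating (\ref{peiffer}) in one argument, and dropping degenerate terms, gives for $k\in H$ and $v\in\fh$
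\begin{equation}\label{Dp}
D\{v,k\}=D\big(\Ad(s_1k)s_0v\big)\,,\qquad D\{k,v\}=-D\big(\Ad(s_0k)s_1v\big)\,.
\end{equation}
Differentiating $h^{-1}s_0(g)h=h^{-1}(g\rhd h)s_0(g)$, and its analogue for $l\in L$, gives
\begin{equation}\label{Adx}
\Ad(h^{-1})s_0x=s_0x+\rho_h(x)\,,\qquad \Ad(l^{-1})s_0s_0x=s_0s_0x+\rho_l(x)\,.
\end{equation}

\emph{The middle group and $\hat\partial$.} An element $(h,c)\in\sN_1K^D$ has $c_{11}=0$ and $d_1c=c_{00}=\nu\in\fh^*$. Put $\mu=c_{01}\circ s_0\in\fg^*$. The condition in (\ref{KD}) reads
\[
(b^*c)_\sigma=D-D\circ\Ad(\sigma^*h)^{-1}\,.
\]
Evaluate it for $\sigma=011$ on $s_0v$, and for $\sigma=001$ on $s_1v$. In these two cases $\sigma^*h$ is $s_1h$ and $s_0h$ respectively. Using (\ref{Dp}), one finds
\begin{equation}\label{solve}
c_{01}(v)=\mu(\partial v)+D\{v,h^{-1}\}\,,\qquad \nu(v)=c_{01}(v)+D\{h^{-1},v\}\,.
\end{equation}
Thus $(h,\mu)$ determines $c$ smoothly. Every pair $(h,\mu)$ occurs, by (\ref{exact}) and the isomorphism $\phi:\sN_1Z\to\fg^*$, $c\mapsto\mu$. Hence $\sN_1K^D\cong H\times\fg^*$ as a manifold, and (\ref{solve}) gives the formula for $\hat\partial$.

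\emph{The product.} By (\ref{Adx}) and (\ref{solve}), the $\fg^*$-component of $(hh',c+h\cdot c')$, evaluated on $x$, is
\[
\mu(x)+c'_{01}\big(s_0x+\rho_h(x)\big)=\mu(x)+\mu'\big(x+\partial\rho_h(x)\big)+D\{\rho_h(x),h'^{-1}\}\,.
\]
Applying $d_1$ to the first relation in (\ref{Adx}) gives $x+\partial\rho_h(x)=\Ad_{\partial h}^{-1}x$. This is the first line of (\ref{xmod}).

\emph{The action.} One has $s_0(g,\nu)=(s_0g,\bar\nu)$, where $\bar\nu_\sigma=\nu$ for all $\sigma$. Conjugation by this element sends $(h,c)$ to
\[
\big(g\rhd h,\ \bar\nu+s_0g\cdot c-(g\rhd h)\cdot\bar\nu\big)\,.
\]
Evaluate the cochain at $\sigma=01$ on $s_0x$. Since $\nu(s_0x)=0$, equation (\ref{Adx}) gives $(g\rhd\mu)(x)-\nu(\rho_{g\rhd h}(x))$, as required.

\emph{The top group and $\hat\delta$.} By (\ref{exact}) and Lemma \ref{lem}(ii), $\sN_2K^D\cong L$. For $(l,c)\in\sN_2K^D$ only $c_{01}$ can be nonzero. The condition in (\ref{KD}) at $\sigma=012$ reads
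\[
c_{01}\circ d_2=D-D\circ\Ad(l^{-1})\,.
\]
On $s_0s_0x$ it gives $c_{01}(s_0x)=-D(\rho_l(x))$, which is the formula for $\hat\delta$.

Finally, the projection $K^D\to K$ is a morphism of simplicial groups and is bijective on $\sN_2$. It preserves the Peiffer lifting (\ref{peiffer}) and the action on $\sN_2$, which gives the last two lines of (\ref{xmod}). \hfill$\square$

\begin{thebibliography}{99}
\bibitem{RV19} T. Radenkovi\'c and M. Vojinovi\'c, \emph{Higher gauge theories based on 3-groups}, arXiv:1904.07566.
\bibitem{SV26} P. Stipsi\'c and M. Vojinovi\'c, \emph{A 3BF model of quantum gravity coupled to Standard Model matter}, arXiv:2602.23661.
\bibitem{RV} T. Radenkovi\'c and M. Vojinovi\'c, \emph{Gauge symmetry of the 3BF theory for a generic Lie 3-group}, arXiv:2101.04049.
\bibitem{HT} M. Djordjevi\'c, T. Radenkovi\'c, P. Stipsi\'c and M. Vojinovi\'c, \emph{Henneaux--Teitelboim gauge symmetry and its applications to higher gauge theories}, arXiv:2305.00117.
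\bibitem{SV24} P. Stipsi\'c and M. Vojinovi\'c, \emph{Symmetry breaking mechanisms of the 3BF action for the Standard Model coupled to gravity}, arXiv:2402.17675.
\bibitem{BH} J. C. Baez and J. Huerta, \emph{An invitation to higher gauge theory}, Gen. Relativ. Gravit. \textbf{43}, 2335 (2011).
\bibitem{CG} H. Chen and F. Girelli, \emph{(2-)Drinfel'd double and (2-)BF theory}, arXiv:2201.13366.
\bibitem{AKSZ} M. Alexandrov, M. Kontsevich, A. Schwarz and O. Zaboronsky, \emph{The geometry of the master equation and topological quantum field theory}, Int. J. Mod. Phys. A \textbf{12}, 1405 (1997).
\bibitem{JRSW} B. Jur\v{c}o, L. Raspollini, C. S\"amann and M. Wolf, \emph{$L_\infty$-algebras of classical field theories and the Batalin--Vilkovisky formalism}, arXiv:1809.09899.
\bibitem{KS} H. Kim and C. Saemann, \emph{Adjusted parallel transport for higher gauge theories}, arXiv:1911.06390.
\bibitem{GST} G. Gagliardo, C. Saemann and R. Tellez-Dominguez, \emph{Principal 3-bundles with adjusted connections}, arXiv:2505.13368.
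\bibitem{BG} G. Barnich and M. Grigoriev, \emph{A Poincar\'e lemma for sigma models of AKSZ type}, J. Geom. Phys. \textbf{61}, 663 (2011).
\bibitem{RZ} S. Ronchi and C. Zhu, \emph{Duals of higher vector spaces}, arXiv:2407.03306.
\bibitem{Calaque} D. Calaque, \emph{Shifted cotangent stacks are shifted symplectic}, Ann. Fac. Sci. Toulouse Math. \textbf{28}, 67 (2019).
\bibitem{Ronchi} S. Ronchi, \emph{Duals of higher vector bundles and cotangents of Lie 2-groupoids}, arXiv:2607.11809.
\bibitem{Con} D. Conduch\'e, \emph{Modules crois\'es g\'en\'eralis\'es de longueur 2}, J. Pure Appl. Algebra \textbf{34}, 155 (1984).
\bibitem{Quillen} D. Quillen, \emph{Rational homotopy theory}, Ann. Math. \textbf{90}, 205 (1969).
\bibitem{GM} W. M. Goldman and J. J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67}, 43 (1988).
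\bibitem{RV20} T. Radenkovi\'c and M. Vojinovi\'c, \emph{Hamiltonian analysis for the scalar electrodynamics as 3BF theory}, arXiv:2004.06901.
\bibitem{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$}, I and II, Ann. Math. \textbf{58}, 55 (1953) and \textbf{60}, 49 (1954).
\end{thebibliography}

\end{document}
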